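\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{{\bf P}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bGa}{{\mathbf \Gamma}}
\newcommand{\won}{{\bf 1}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\sss}{{\mathcal S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\wh}{\widehat}
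\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Response and Fluctuation Dissipation Theorem]{Response functions and the
Fluctuation Dissipation Theorem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dembo and Deuschel established the Fluctuation Dissipation Theorem (FDT) for
general Markov processes. They also showed that two generic perturbations, the
time change and the generalized Langevin dynamics, have the response function
which this theorem requires. We give short proofs of all three results. The FDT
follows from one algebraic identity, by sending the strength and the duration of
the perturbation to zero together. Both response functions come from one
application of Duhamel's formula, arranged so that unbounded operators act only
on the unperturbed evolution. For the Langevin dynamics this removes the energy
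estimates of the original proof, together with two of its hypotheses, one of them
the sector-type condition. We illustrate the gain on a degenerate diffusion.
\end{abstract}

\maketitle

\section{Introduction and outline}

The Fluctuation Dissipation Theorem (FDT) predicts how a system in equilibrium
reacts to a weak external force, using only the time correlations of the
undisturbed system (see \cite{kubo}). For a Markov process $X(\cdot)$ with
invariant measure $\mu$, the force is modeled by a change of dynamics that makes
$e^{\de f}\mu$ invariant. The first order effect on $g(X(t))$ of applying it at
time $s<t$ should then be the derivative in $s$ of the covariance of $f(X(s))$
and $g(X(t))$.

Dembo and Deuschel \cite{DD} turned this principle into a theorem about general
Markov semi-groups. Their result has two parts. The first,
\cite[Theorem 2.10]{DD}, says that every perturbation which has a {\em response
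function} obeys the FDT. The second, \cite[Theorems 4.1 and 4.2]{DD}, says that
the {\em time change} and the {\em generalized Langevin dynamics} do have response
functions, and computes them. Most of the difficulty lies with the Langevin
dynamics. There the difference of the two generators is applied to the perturbed
evolution $\bP^{\de f}_t g$, whose regularity must then be controlled uniformly
in $\de$. This takes three lemmas, including a Gronwall argument for the energy
of $\bP^{\de f}_t g-\bP_t g$. It also takes a sector-type condition and an
assumption on the domain to which $\bP^{\de f}_t g$ belongs.

Our goal is a short proof of both parts. In Theorem \ref{thm:fdt} we observe
that the operator defining the response is a mixed derivative in $\de$ and $t$,
after which the FDT is a one line identity. In Proposition \ref{prop:crit} we show
that a response function exists as soon as the generator is differentiable in
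$\de$ relative to its graph norm. Here the difference of the generators is applied
to the {\em unperturbed} evolution, and the only estimate needed on the perturbed
semi-groups is that they are uniformly bounded. Section \ref{sec:generic}
describes the two perturbations and gives an exact formula for the change of
generator in each. Their response functions follow in Theorems \ref{thm:time}
and \ref{thm:lang}, the latter without the two extra hypotheses just mentioned.
Section \ref{sec:ex} presents a diffusion to which Theorem \ref{thm:lang} applies
although the sector-type condition fails.

The tools are classical. Duhamel's formula and the density argument of
Proposition \ref{prop:crit} belong to the perturbation and approximation theory
of semi-groups (see \cite{phillips}, \cite[Chapter IX]{kato} and
\cite[Chapter III]{EN}). Differentiable and holomorphic dependence on a parameter
are studied in \cite{brewer} and \cite{VV}, respectively, and the formal version
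of the computation is standard in physics (see \cite[Section 2]{BM}). The
Cauchy--Schwarz bound \eqref{eq:cs} is borrowed from the proof of
\cite[Lemma 4.8]{DD} and is proved again here. Our contribution is to show that,
thanks to the identities \eqref{eq:key} and \eqref{eq:exact}, these tools suffice.

Among later rigorous works, the closest is that of Chen and Jia \cite{CJ} on
inhomogeneous diffusions. They too apply the difference of the generators to the
perturbed evolution, which they control by Schauder estimates. See also \cite{FS}
for a martingale approach to jump processes, and \cite{HM} for the response of
invariant measures.

\section{General theory: FDT and existence of the response}\label{sec:general}

We adopt the framework of \cite{DD}. Let $X(t)$ be a time homogeneous, right
continuous, strong Markov process on a complete separable metric space $\sss$,
whose semi-group $\bP_t$ preserves $\CC_b(\sss)$. Write $\DD(\bP)$ for the closed
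subspace of $\CC_b(\sss)$ on which $\bP_t$ is strongly continuous in the supremum
norm, and $\LL:\DD(\LL)\to\DD(\bP)$ for its generator there. We fix an invariant
probability measure $\mu$ and set $\av{h}=\int h\,d\mu$ and $\mu^f=e^f\mu$.

\begin{assumption}\label{ass:G}
The space $\DD(\bP)$ is an algebra, dense in $L_2(\mu)$. The test functions form
an algebra $\GG\subseteq\DD(\LL)$ which contains $\won$, is uniformly dense in
$\DD(\bP)$, and is preserved by $\LL$ and by $g\mapsto\phi(g)$ for
$\phi\in\CC^\infty({\mathbb R})$. Products of elements of $\GG$ with elements of
$\wh\GG=\{\bP_tg: g\in\GG,\ t\ge0\}$ lie in $\DD(\LL)$.
\end{assumption}

Let $\VV$ be the linear span of $\wh\GG$. Both $\bP_t$ and $\LL$ map $\VV$ into
itself, and the carr\'e du champ
\[
\bGa(g,h)=\LL(gh)-g\LL h-h\LL g
\]
is defined for all $g\in\GG$ and $h\in\VV$.

The response is measured in a Banach space $(\BB,\|\cdot\|)$ of $\mu$-integrable
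functions, such as $\CC_b(\sss)$ or $L_2(\mu)$. We require that the natural map
$\BB\to L_1(\mu)$ be continuous, that $\DD(\bP)\subseteq\BB$ with
$\|h\|\le\|h\|_\infty$ on $\DD(\bP)$, and that $\bP_t$ be contractive on $\BB$.
A {\em perturbation} is a family of Markov semi-groups $\bP^f_t$ acting on $\BB$,
indexed by some or all $f\in\GG$, such that $\mu^f$ is invariant for $\bP^f_t$.
When considering a direction $f$ we assume that $\bP^{\de f}_t$ is defined for
$\de$ in an interval $(0,\de_0]$, whose length is immaterial.

\begin{definition}[{\cite[Definition 2.7]{DD}}]\label{def:resp}
The perturbation has a response function in direction $f$ if there is a linear
operator $\bA_f:\VV\to\BB$ with the following two properties, for each
$\wh g\in\wh\GG$. First, $s\mapsto\bA_f\bP_s\wh g$ is continuous in $\BB$. Second,
for each $T<\infty$,
\begin{equation}\label{eq:resp}
\Big\|\de^{-1}(\bP^{\de f}_t-\bP_t)\wh g-\int_0^t\bP_s\bA_f\bP_{t-s}\wh g\,ds\Big\|
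\le\eta_\de\,t\,,\qquad 0\le t\le T,
\end{equation}
where $\eta_\de=\eta_\de(f,\wh g,T)\to0$ as $\de\downarrow0$. The response
function is then $R_{f,g}(s,t)=\bP_s\bA_f\bP_{t-s}g$, for $g\in\GG$.
\end{definition}

Let $\KK_{f,g}(s,t)$ be the covariance of $f(X(s))$ and $g(X(t))$ when $X(0)$ has
law $\mu$. Our first result is \cite[Theorem 2.10]{DD}.

\begin{theorem}[Fluctuation Dissipation Theorem]\label{thm:fdt}
Suppose a perturbation has a response function in direction $f\in\GG$. Then
$\bA_f\won=0$, and for all $r>0$ and $\wh g\in\wh\GG$,
\[
\bA_{rf}\wh g=r\bA_f\wh g\,,\qquad \av{(\bA_f+f\LL)\wh g}=0\,.
\]
Moreover, for all $g\in\GG$ and $0\le s<t$,
\begin{equation}\label{eq:fdt}
\partial_s\KK_{f,g}(s,t)=\av{R_{f,g}(s,t)}\,.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sense}
As in \cite{DD}, we use that $\bP_sh\to h$ when $s\downarrow0$, for
$h=\bA_f\wh g$. This always holds in $L_1(\mu)$, where $\bP_s$ is contractive and
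$\DD(\bP)$ is dense. For $\BB=\CC_b(\sss)$ it also holds at every point, by right
continuity of the paths. The limit \eqref{eq:mixed} below is valid in each of these
senses, and in the norm of $\BB$ whenever $\bP_sh\to h$ in that norm. The first two
identities of the theorem hold accordingly. In particular, they hold everywhere
on $\sss$ when $\BB=\CC_b(\sss)$.
\end{remark}

\begin{proof}
As $t\downarrow0$, uniformly in $s\in[0,t]$,
\[
\bP_s\bA_f\bP_{t-s}\wh g-\bA_f\wh g
=\bP_s(\bA_f\bP_{t-s}\wh g-\bA_f\wh g)+(\bP_s-\bI)\bA_f\wh g\to0\,.
\]
Dividing \eqref{eq:resp} by $t$, we thus have the joint limit
\begin{equation}\label{eq:mixed}
\bA_f\wh g=\lim_{\de,t\downarrow0}\frac{(\bP^{\de f}_t-\bP_t)\wh g}{\de t}\,.
\end{equation}
Taking $\wh g=\won$ gives $\bA_f\won=0$, and replacing $\de$ by $r\de$ gives
$\bA_{rf}\wh g=r\bA_f\wh g$. Next,
\begin{equation}\label{eq:key}
\frac{e^{\de f}(\bP^{\de f}_t-\bI)\wh g-(\bP_t-\bI)\wh g}{\de t}
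=e^{\de f}\,\frac{(\bP^{\de f}_t-\bP_t)\wh g}{\de t}
+\frac{e^{\de f}-1}{\de}\cdot\frac{(\bP_t-\bI)\wh g}{t}\,.
\end{equation}
The left side has zero $\mu$-mean, by the invariance of $\mu^{\de f}$ and of $\mu$.
The right side tends to $(\bA_f+f\LL)\wh g$ in $L_1(\mu)$ as $\de,t\downarrow0$, so
this function has zero mean as well. Finally, stationarity gives
$\KK_{f,g}(s,t)=\av{f\bP_{t-s}g}-\av{f}\av{g}$, whence
\[
\partial_s\KK_{f,g}(s,t)=-\av{f\LL\bP_{t-s}g}=\av{\bA_f\bP_{t-s}g}
=\av{R_{f,g}(s,t)}\,.\qedhere
\]
\end{proof}

\begin{remark}
If $\bP^{\de f}_t$ is $\mu^{\de f}$-symmetric for $\de\ge0$, the operator on the
left side of \eqref{eq:key} is $\mu$-symmetric. Hence so is $\bA_f+f\LL$ on
$\wh\GG$, which is \cite[Proposition 2.14]{DD}.
\end{remark}

We turn to the existence of a response function. For a uniformly bounded
semi-group on $\BB$, the generator is understood as that of its restriction to the
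closed invariant subspace on which it is strongly continuous. We write
$\|h\|_\LL=\|h\|+\|\LL h\|$, and $\oo\GG$ for the closure of $\GG$ in $\BB$.
The next criterion is a version for unbounded generators of
\cite[Proposition 2.9]{DD}.

\begin{proposition}\label{prop:crit}
Suppose that $\|\bP^{\de f}_t\|\le M$ for all $\de$ and $t$, and that $\VV$ lies in
the domain of the generator $\LL^{\de f}$ of $\bP^{\de f}_t$. Let
$\bA_f:\VV\to\oo\GG$ be a linear operator such that for all $h\in\VV$,
\begin{equation}\label{eq:crit}
\|\bA_fh\|\le C\|h\|_\LL\,,\qquad
\|\de^{-1}(\LL^{\de f}-\LL)h-\bA_fh\|\le\eps_\de\|h\|_\LL\,,
\end{equation}
with finite constants $C$ and $\eps_\de$, where $\eps_\de\to0$ as
$\de\downarrow0$. Then the perturbation has a response function in direction $f$,
with operator $\bA_f$.
\end{proposition}

\begin{proof}
Fix $h\in\VV$ and $T<\infty$, and set $\bA^\de=\de^{-1}(\LL^{\de f}-\LL)$.
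Since $\LL\bP_sh=\bP_s\LL h$, the path $s\mapsto\bP_sh\in\VV$ is continuous for
$\|\cdot\|_\LL$, with $\|\bP_sh\|_\LL\le\|h\|_\LL$. By \eqref{eq:crit}, both
$\bA_f\bP_sh$ and $\bA^\de\bP_sh$ are then continuous in $s$. Integrating the
derivative of $s\mapsto\bP^{\de f}_{t-s}\bP_sh$ yields Duhamel's formula
\begin{equation}\label{eq:duh}
\de^{-1}(\bP^{\de f}_t-\bP_t)h=\int_0^t\bP^{\de f}_{t-s}\bA^\de\bP_sh\,ds\,.
\end{equation}
Consider the semi-norms $q_\de(k)=\sup_{t\le T}\|(\bP^{\de f}_t-\bP_t)k\|$ on $\BB$.
By \eqref{eq:duh}, for each $k\in\GG$,
\[
q_\de(k)\le\de\,TM(C+\eps_\de)\|k\|_\LL\to0\,.
\]
As the $q_\de$ are $(M+1)$-Lipschitz, they tend to zero uniformly on every compact
subset of $\oo\GG$, and in particular on $\{\bA_f\bP_sh:0\le s\le T\}$.
Consequently, for $0\le s\le t\le T$,
\begin{equation}\label{eq:eta}
\|\bP^{\de f}_{t-s}\bA^\de\bP_sh-\bP_{t-s}\bA_f\bP_sh\|
\le M\eps_\de\|h\|_\LL+\sup_{v\le T}q_\de(\bA_f\bP_vh)=:\eta_\de\to0\,.
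\end{equation}
Integrating over $s\in[0,t]$ and using \eqref{eq:duh} gives \eqref{eq:resp}.
\end{proof}

\section{The two generic perturbations}\label{sec:generic}

We now recall the perturbations introduced in \cite[Section 3]{DD}, and compute
for each of them the generator on $\VV$.

\medskip\noindent{\bf Time change}.
For $f\in\GG$, let $\tau^f(\cdot)$ be the inverse of
$s\mapsto\int_0^se^{f(X(v))}dv$, and let $\bP^f_t$ be the semi-group of the Markov
process $X(\tau^f(t))$. It is contractive for the supremum norm, and its generator
in that norm satisfies
\begin{equation}\label{eq:L0}
\LL^fh=e^{-f}\LL h\,,\qquad h\in\DD(\LL)\,.
\end{equation}
We repeat the standard argument (cf.\ \cite[Proposition 3.1]{DD}). Stopping the
martingale $h(X(s))-\int_0^s\LL h(X(v))dv$ at the bounded time $\tau^f(t)$ and
changing variables gives
\[
\bP^f_th-h=\int_0^t\bP^f_s(e^{-f}\LL h)\,ds\,.
\]
Hence $\bP^f_t$ is strongly continuous on $\DD(\LL)$, and so on its closure
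$\DD(\bP)$. The latter contains $e^{-f}\LL h$, so dividing by $t\downarrow0$
yields \eqref{eq:L0}.

\medskip\noindent{\bf Generalized Langevin dynamics}.
Here $\BB=L_2(\mu)$. Let $\oo\LL$ be the generator of the extension of $\bP_t$ to
this space, and $\oo\LL^\star$ its adjoint. For a fixed $f\in\GG$ the setting is as
follows.

\begin{assumption}\label{ass:lang}
We have $\GG\subseteq\DD(\oo\LL^\star)$, and for each $\de\in(0,1]$:
\begin{itemize}
\item[(a)] $\wt\LL$ and $\wt\LL^{\de f}$ are symmetric operators in $L_2(\mu)$ and
$L_2(\mu^{\de f})$, respectively. Their domains contain $\DD(\oo\LL)$, and for
$g\in\GG$,
\begin{equation}\label{eq:sym}
\wt\LL g=\tfrac12(\oo\LL g+\oo\LL^\star g)\,,\qquad
\wt\LL^{\de f}g=(1-e^{-\de f})\wt\LL g+\tfrac12e^{-\de f}\bGa(e^{\de f},g)\,.
\end{equation}
\item[(b)] $\bP^{\de f}_t$ is a strongly continuous, $\mu^{\de f}$-invariant Markov
semi-group on $L_2(\mu^{\de f})$, whose generator is given on $\DD(\oo\LL)$ by
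\begin{equation}\label{eq:L1}
\LL^{\de f}=\wt\LL^{\de f}+e^{-\de f}\oo\LL\,.
\end{equation}
\end{itemize}
\end{assumption}

This holds in the setting of \cite[Theorem 4.2]{DD}. There $f\ge0$, the operators
in (a) are non-positive self-adjoint extensions of \eqref{eq:sym}, the inclusions of
domains are among the hypotheses, and (b) specifies the semi-group that the theorem
is about. That theorem assumes in addition that
\begin{gather}
\bP^{\de f}_t\wh g\in\DD(\oo\LL^\star)\qquad
\text{for all }\wh g\in\wh\GG,\ t\ge0,\ \de\in(0,1],\label{eq:extra}\\
\|(\wt\LL-\oo\LL)h\|^2\le-K\av{h\oo\LL h}\qquad
\text{for some $K<\infty$ and all }h\in\DD(\oo\LL).\label{eq:sector}
\end{gather}
We need neither of these conditions.

For $u\in\GG$ and $h\in\VV$ define
\begin{equation}\label{eq:A}
\bA_uh=\tfrac12\bGa(u,h)+u(\wt\LL-\LL)h\,.
\end{equation}
This expression is linear in $u$. As we show next, it describes the change of
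generator exactly, and not only to first order.

\begin{lemma}\label{lem:exact}
Under Assumption \ref{ass:lang}(a), the operator \eqref{eq:L1} satisfies
\begin{equation}\label{eq:exact}
(\LL^{\de f}-\LL)h=e^{-\de f}\bA_{e^{\de f}-1}\,h\,,\qquad h\in\VV\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $u=e^{\de f}-1\in\GG$ and $\bB h=u\wt\LL h+\frac12\bGa(u,h)$. The claim amounts
to $e^{\de f}\wt\LL^{\de f}h=\bB h$, which for $h\in\GG$ is \eqref{eq:sym}. We
extend it to $\VV$ by duality. For $a\in\GG$ and $b\in\DD(\LL)$, the symmetry of
$\wt\LL$ and \eqref{eq:sym} give
$2\av{a\wt\LL b}=2\av{b\wt\LL a}=\av{a\LL b+b\LL a}$. Given $g\in\GG$ and $h\in\VV$,
apply this with $(a,b)=(ug,h)$ and with $(a,b)=(g,uh)$ to get
\[
2\av{g\bB h}=\av{h\LL(ug)+g\LL(uh)-gh\LL u}=2\av{h\bB g}\,.
\]
Thus $\av{g\bB h}=\av{he^{\de f}\wt\LL^{\de f}g}=\av{ge^{\de f}\wt\LL^{\de f}h}$,
and we conclude since $\GG$ is dense in $L_2(\mu)$.
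\end{proof}

\section{Their response functions}\label{sec:resp}

It remains to check \eqref{eq:crit} for the two perturbations. For the time change
this is immediate, and yields \cite[Theorem 4.1]{DD}.

\begin{theorem}\label{thm:time}
With respect to the supremum norm, the time change has a response function in every
direction $f\in\GG$, with operator $-f\LL$.
\end{theorem}

\begin{proof}
The operator $-f\LL$ maps $\VV$ into $\DD(\bP)=\oo\GG$. By \eqref{eq:L0},
Proposition \ref{prop:crit} applies with $M=1$, $C=\|f\|_\infty$ and
$\eps_\de=\|\de^{-1}(e^{-\de f}-1)+f\|_\infty$.
\end{proof}

Our next result is \cite[Theorem 4.2]{DD}, without the hypotheses
\eqref{eq:extra} and \eqref{eq:sector}.

\begin{theorem}\label{thm:lang}
Under Assumption \ref{ass:lang}, the generalized Langevin dynamics has a response
function in direction $f$, for $\BB=L_2(\mu)$, with operator
\[
\bA_f=\tfrac12\bGa(f,\cdot)+f\wt\LL-f\LL\,.
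\]
\end{theorem}

\begin{proof}
Each $\bP^{\de f}_t$ is contractive on $L_2(\mu^{\de f})$, so its norm on $L_2(\mu)$
is at most $M=e^{\|f\|_\infty}$. Since $\oo\GG=L_2(\mu)$, only \eqref{eq:crit} has
to be verified. Let $h\in\VV$ and $\phi\in\CC^\infty({\mathbb R})$, and write
$|\phi|_1$ for the maximum of $|\phi|+|\phi'|$ on $[-\|f\|_\infty,\|f\|_\infty]$.
Below, $C$ denotes constants independent of $h$, $\phi$ and $\de$.

For $a\in\GG$ and $b\in\VV$, expanding the product shows that
\[
\bGa_t(a,b)(x):=t^{-1}\E_x\big[(a(X(t))-a(x))\,(b(X(t))-b(x))\big]
\]
converges uniformly to $\bGa(a,b)$ as $t\downarrow0$. Further, by the invariance of
$\mu$,
\[
\av{\bGa_t(h,h)}=-2t^{-1}\av{h(\bP_t-\bI)h}\to2\EE(h)\,,\qquad
\EE(h):=-\av{h\LL h}\,.
\]
The mean value theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\bGa_t(\phi(f),h)^2\le|\phi|_1^2\,\bGa_t(f,f)\,\bGa_t(h,h)\,.
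\end{equation}
Integrating and letting $t\downarrow0$, we find that
$\|\bGa(\phi(f),h)\|^2\le2|\phi|_1^2\|\bGa(f,f)\|_\infty\EE(h)$. Hence, by
\eqref{eq:A},
\begin{equation}\label{eq:Abd}
\|\bA_{\phi(f)}h\|\le C|\phi|_1N(h)\,,\qquad
N(h):=\EE(h)^{1/2}+\|(\wt\LL-\LL)h\|\,.
\end{equation}
In particular $\|\bA_fh\|\le CN(h)$. The function
$\phi_\de(y)=\de^{-1}(e^{\de y}-1)-y$ has $|\phi_\de|_1\le C\de$, so
\eqref{eq:exact} and \eqref{eq:Abd} also yield
\begin{equation}\label{eq:rem}
\|\de^{-1}(\LL^{\de f}-\LL)h-\bA_fh\|
=\|e^{-\de f}\bA_{\phi_\de(f)}h+(e^{-\de f}-1)\bA_fh\|\le C\de N(h)\,.
\end{equation}
Finally, $\wt\LL$ is symmetric, hence closable, and it is defined on all of
$\DD(\oo\LL)$. By the closed graph theorem it is bounded for the graph norm of
$\oo\LL$. As $\EE(h)\le\|h\|\,\|\LL h\|$, we get $N(h)\le C\|h\|_\LL$, which proves
\eqref{eq:crit} with $\eps_\de=C\de$.
\end{proof}

This completes the proofs of the three theorems. We add three remarks, none of
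which was used above.

\begin{remark}
Suppose $\bP_t$ is $\mu$-symmetric and $\bP^{\de f}_t$ is the
$\mu^{\de f}$-symmetric Langevin semi-group, whose generator $\LL^{\de f}$ equals
$\LL+\frac12e^{-\de f}\bGa(e^{\de f},\cdot)$ on $\GG$. If
$\DD(\oo\LL)\subseteq\DD(\LL^{\de f})$, then Assumption \ref{ass:lang} holds with
$\wt\LL=\oo\LL$ and $\wt\LL^{\de f}=\LL^{\de f}-e^{-\de f}\oo\LL$. We thus get
$\bA_f=\frac12\bGa(f,\cdot)$, which is \cite[Corollary 4.6]{DD}.
\end{remark}

\begin{remark}
Definition \ref{def:resp} asks for no rate, and Proposition \ref{prop:crit} provides
none. Under \eqref{eq:sector}, however, our argument gives $\eta_\de=O(\de)$ in
Theorem \ref{thm:lang}, where the proof in \cite{DD} gives $O(\sqrt\de)$. Indeed,
then $N(h)\le C\EE(h)^{1/2}$, while $\partial_s\|\bP_sh\|^2=-2\EE(\bP_sh)$. So by
\eqref{eq:duh}, \eqref{eq:Abd} and \eqref{eq:rem},
\[
q_\de(h)\le C\de\int_0^T\EE(\bP_sh)^{1/2}ds\le C\de\sqrt T\,\|h\|\,,\qquad h\in\VV\,.
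\]
The resulting bound on $q_\de$ extends by density to $L_2(\mu)$, and can be inserted
in \eqref{eq:eta}.
\end{remark}

\begin{remark}
The same estimates show that, for small $\de$, the operator \eqref{eq:L1} on
$\DD(\oo\LL)$ generates a contraction semi-group on $L_2(\mu^{\de f})$, provided
Assumption \ref{ass:lang}(a) holds with $\wt\LL^{\de f}\le0$. This is the only
property of $\bP^{\de f}_t$ used in the proof of Theorem \ref{thm:lang}. Being dense
and $\bP_t$-invariant, $\VV$ is a core for $\oo\LL$ (see
\cite[Proposition II.1.7]{EN}). By the closed graph theorem $\wt\LL^{\de f}$ is
continuous for the graph norm of $\oo\LL$, so the bound
$\|(\LL^{\de f}-\oo\LL)h\|\le C\de(\|h\|+\|\oo\LL h\|)$ extends from $\VV$ to
$\DD(\oo\LL)$. For small $\de$ the map $\bI-\LL^{\de f}$ is thus close to the
isomorphism $\bI-\oo\LL:\DD(\oo\LL)\to L_2(\mu)$, and hence onto. Both terms of
\eqref{eq:L1} are dissipative in $L_2(\mu^{\de f})$. The claim now follows from the
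Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}, by which a densely defined
dissipative operator $Q$ with $\bI-Q$ onto generates a strongly continuous
contraction semi-group.
\end{remark}

\section{A degenerate diffusion process}\label{sec:ex}

We conclude by showing that Theorem \ref{thm:lang} is strictly more general than
\cite[Theorem 4.2]{DD}. Let $\sss=({\mathbb R}/2\pi{\mathbb Z})^2$, with $\mu$ the
uniform measure, $\GG=\VV=\CC^\infty(\sss)$ and
\[
\LL=\partial_x^2+\partial_y\,.
\]
The symbol of $\LL$ satisfies $|-k^2+i\ell|\ge k^2\ge|k|$ on ${\mathbb Z}^2$, so
$\partial_x$ and $\partial_x^2$ are bounded for the graph norm of $\oo\LL$.
Therefore, for any $f\in\GG$, Assumption \ref{ass:lang}(a) holds with
\[
\wt\LL=\partial_x^2\,,\qquad
\wt\LL^{\de f}h=e^{-\de f}\partial_x\big((e^{\de f}-1)\partial_xh\big)\,.
\]
The operator \eqref{eq:L1} is
$\partial_x^2+\de(\partial_xf)\partial_x+e^{-\de f}\partial_y$. It corresponds to a
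diffusion with smooth coefficients and invariant measure $\mu^{\de f}$. The
$L_2$-generator of this diffusion is closed and agrees with \eqref{eq:L1} on the
core $\GG$ of $\oo\LL$, hence on $\DD(\oo\LL)$. So (b) holds as well, and there is a
response function, with
\[
\bA_f=(\partial_xf)\,\partial_x-f\,\partial_y\,.
\]
On the other hand, $h=\sin y$ has $\av{h\LL h}=0$ and $(\wt\LL-\LL)h=-\cos y$, so
\eqref{eq:sector} fails for every $K$.

\end{document}
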